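\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Adaptive Error Bounds for Randomised Cubature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randomised cubature rules attain optimal convergence rates without being told the smoothness of the integrand. We determine how much of this accuracy can be certified. Suppose that a confidence interval for an integral is computed from $n$ function values, and must have guaranteed coverage over a ball in the Sobolev space $W^r_p$ of dominating mixed smoothness, $2<p<\infty$. Its smallest possible expected length for integrands of smoothness $s>r$ has exact order $n^{-s-1/2}+n^{-r-1+1/p}$, with no logarithmic factors in any dimension. Error bounds therefore adapt if and only if $s\le r+1/2-1/p$, and one procedure does so throughout this range. The same threshold applies if coverage is required only asymptotically for each fixed integrand. The proofs combine a sampling estimate of the variance of a random lattice rule with an uncertainty principle for hyperbolic crosses.
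\end{abstract}

\section{Introduction}

Randomised methods for computing an integral $I(f)=\int_{[0,1]^d}f$ can exploit smoothness very effectively \cite{B59,O97,D11,GL22}. The randomised Frolov rule \cite{KN17,U17} even attains the optimal error $n^{-s-1/2}$ from $n$ function values on every Sobolev space of dominating mixed smoothness $s$, without knowledge of $s$. Much less is known about how to tell the user what accuracy has been reached. The traditional error estimates are unreliable \cite{L83}, and Owen's survey \cite{O25} singles out the conflict between attaining accuracy and estimating it as an important challenge of the subject.

In this article we find the optimal resolution of that conflict on the Sobolev scale. Some prior assumption is needed, since otherwise no informative confidence interval exists \cite{BS56}. The question is whether a weak assumption can guarantee coverage while the length of the interval reflects the true, and possibly much higher, smoothness of $f$.

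Two fixed classes already show the main phenomenon. Let $\Sigma(r)=\Sigma(r,p,B_0)$ be the ball of radius $B_0$ in the Sobolev space $W^r_p$ of mixed smoothness $r$, defined in Section \ref{setting}. For $r=0$ this is just a bound on the $p$-th moment of $f$. Let $C_n$ be an interval, of length $|C_n|$, computed from at most $n$ values of $f$ at nodes that may be chosen randomly and sequentially. Call $C_n$ \emph{honest} for $\Sigma(r)$ if
\begin{equation}\label{hon}
\inf_{f\in\Sigma(r)}\Pr_f\{I(f)\in C_n\}\ge 1-\alpha .
\end{equation}
We would like $|C_n|$ to be of order $n^{-s-1/2}$ when $f$ happens to lie in $\Sigma(s)$ for some $s>r$.

\begin{theorem}\label{two}
Let $d\ge1$, $0<\alpha<1/2$, $2<p<\infty$, $s>r\ge0$ and $B_0>0$. There are constants $0<c<c'<\infty$ such that the following hold for every $n\in\N$. \newline
A) Some interval $C_n$ is honest for $\Sigma(r)$ and satisfies
$$\sup_{f\in\Sigma(s)}E_f|C_n|\le c'\big(n^{-s-1/2}+n^{-r-1+1/p}\big).$$
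B) Every interval $C_n$ that is honest for $\Sigma(r)$ satisfies
$$\sup_{f\in\Sigma(s)}E_f|C_n|\ge c\big(n^{-s-1/2}+n^{-r-1+1/p}\big).$$
In particular, honest intervals of length $O(n^{-s-1/2})$ on $\Sigma(s)$ exist if and only if $s\le r+1/2-1/p$.
\end{theorem}

The second term in these bounds is the integral of a bump in $\Sigma(r)$ that is narrow enough to be missed by all the nodes. The theorem says that such a bump is the only obstacle to certifying the optimal error.

Earlier guaranteed intervals are of several kinds. Kunsch and Rudolf \cite{KR19} and Kunsch \cite{K23} obtain optimal intervals for a known isotropic Sobolev ball; their length is fixed in advance. The intervals of \cite{HJLO13} assume a kurtosis bound and shrink at the Monte Carlo rate, and the stopping rules of \cite{HJ16} assume steady decay of the Walsh coefficients. Closest to our question is the work of Jain, Hickernell, Owen and Sorokin \cite{JHOS25}, who apply empirical Bernstein and betting bounds to replicates of a randomised quasi-Monte Carlo rule for a bounded integrand. Their intervals improve on Monte Carlo, but shrink more slowly than the standard deviation of the underlying rule. Pan \cite{P25} proves asymptotic validity of quantile intervals for a class of infinitely differentiable integrands. To our knowledge, neither intervals that adapt at the optimal rate nor the limits of such adaptation have been obtained before.

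The corresponding question for noisy observations is well understood. Confidence intervals for the value of a function at a point cannot adapt \cite{L97}, while $L^2$-confidence balls adapt over smoothness degrees between $r$ and $2r$ \cite{RV06,BN13}. We use two devices from that literature: estimating the risk of a procedure from an independent sample \cite{RV06,BN13}, and the inductive construction of a single unfavourable function in \cite[Theorem 4]{BN13}.

The main difficulty is Part A) for $d\ge2$. One could approximate $f$ and apply an empirical Bernstein bound to the residual, but the best linear approximation rate is $n^{-s}(\log n)^{(d-1)s}$, see \cite{DTU18}, so this loses logarithms. The Frolov rule loses none, but a few replicates of it say nothing about its rare large errors. We therefore use an approximation only to clip the integrand. The clipped residual is integrated by the Frolov rule, whose variance we bound by sampling mixed differences. The part removed by clipping lives on a set of measure $O(1/n)$, and an uncertainty principle bounds its integral without logarithmic loss.

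Section \ref{setting} fixes the setting. Section \ref{results} gives a single interval that adapts to both smoothness and norm, treats all $1<p<\infty$, and shows that asking only for asymptotic coverage does not widen the range of adaptation. Proofs are in Section \ref{proofs}.

\section{The Setting}\label{setting}

\subsection{Sobolev Spaces of Mixed Smoothness}

We work on the torus $\T^d=[0,1)^d$; see Section \ref{cube} for the cube. Integrands are real Borel functions, defined everywhere. We write $|A|$ for Lebesgue measure, $|j|=j_1+\dots+j_d$ for $j\in\N_0^d$, and $a\lesssim b$ if $a\le cb$ for a constant $c$ that depends only on $d$, $\alpha$ and the smoothness and integrability parameters in question. For $k\in\R^d$ let $\langle k\rangle=\prod_i\max(1,|k_i|)$. For $s\ge0$ and $1<p<\infty$ the space $W^s_p$ is given by the norm
$$\|f\|_{s,p}=\Big\|\sum_{k\in\Z^d}\langle k\rangle^s\hat f(k)\exp(2\pi i k\cdot x)\Big\|_p ,$$
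and $\Sigma(s,p,B)=\{f:\|f\|_{s,p}\le B\}$. Note that $|I(f)|\le\|f\|_{s,p}$.

For $k\in\Z^d$ define $\kappa(k)\in\N_0^d$ by $\kappa_i=\lfloor\log_2\max(1,|k_i|)\rfloor$, so that $2^{|\kappa(k)|}\le\langle k\rangle<2^{|\kappa(k)|+d}$. Let $\delta_j$ be the Fourier projection onto $\{k:\kappa(k)=j\}$, and let $P_M=\sum_{|j|\le M}\delta_j$ be the projection onto the hyperbolic cross of level $M$. We use the following classical facts \cite{DTU18,ST87}. The Littlewood--Paley theorem states that
\begin{equation}\label{lp}
\|f\|_{s,p}\asymp\Big\|\Big(\sum_{j}4^{s|j|}|\delta_jf|^2\Big)^{1/2}\Big\|_p ,
\end{equation}
and the Sobolev embedding theorem that
\begin{equation}\label{emb}
\|f\|_{s,p'}\lesssim\|f\|_{s+1/p-1/p',\,p},\qquad 1<p<p'<\infty .
\end{equation}
For integer $s$ the norm is equivalent to $\sum_{\max_ia_i\le s}\|\partial^af\|_p$, and for fixed $p$ the spaces $W^s_p$ form a complex interpolation scale.

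\subsection{Universal Randomised Cubature}

Following Frolov \cite{F76}, fix a lattice $\Lambda\subset\R^d$ such that $\prod_i|z_i|\ge1$ for all $z\in\Lambda\setminus\{0\}$. The ring of integers of a totally real number field of degree $d$ provides one. Fix also $\psi\in C_c^\infty(\R^d)$ with $\sum_{k\in\Z^d}\psi(\cdot+k)=1$. For $N\ge1$ let $\Gamma=N^{1/d}U\Lambda$, where $U$ is diagonal with independent entries uniform on $[1,2]$. Let $Z$ be uniform on a fundamental cell of the dual lattice $\Gamma^*$, and for periodic $h$ set
\begin{equation}\label{rule}
Q_N(h)=\frac1{\det\Gamma}\sum_{x\in\Gamma^*+Z}\psi(x)h(x).
\end{equation}
The next result is a periodic form of the main theorem of Ullrich \cite{U17}. We include its short proof.

\begin{proposition}\label{frolov}
The rule $Q_N$ uses $\lesssim N$ nodes. For every $h\in L^2(\T^d)$ and $\ell\in\N$ we have $EQ_N(h)=I(h)$ and
\begin{equation}\label{var}
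\Var Q_N(h)\lesssim\frac1N\sum_{k\in\Z^d}\min\big(1,\langle k\rangle/N\big)^{2\ell}|\hat h(k)|^2 ,
\end{equation}
with a constant depending on $d$ and $\ell$.
\end{proposition}

Taking $\ell\ge s$ shows that the root mean square error of $Q_N(f)$ is $\lesssim\|f\|_{s,2}N^{-s-1/2}$ for every $s\ge0$. This is the accuracy that we wish to certify.

\section{Adaptive Confidence Intervals for Integrals}\label{results}

\subsection{Honest Inference}

\begin{definition}
An \emph{$n$-point interval} is a closed interval $C_n$ returned by a measurable algorithm that draws an auxiliary random variable and then evaluates $f$ at no more than $n$ nodes. Each node may depend on the auxiliary variable and on the values already seen. The interval is \emph{honest} for $\Sigma(r,p,B_0)$ if (\ref{hon}) holds for that ball.
\end{definition}

Throughout we write
$$\rho_n=n^{-r-1+1/p}.$$
Our main result is the following bound, in which the parameters $s,\sigma,q$ and the norms of $f$ are unknown to the algorithm.

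\begin{theorem}\label{upper}
Let $0<\alpha<1$, $1<p<\infty$, $r\ge0$ and $B_0,S>0$. For every $n$ there is an $n$-point interval $C_n$, depending only on $d,\alpha,p,r,B_0,S$, that is honest for $\Sigma(r,p,B_0)$ and satisfies
\begin{equation}\label{oracle}
E_f|C_n|\lesssim\|f\|_{s,2}\,n^{-s-1/2}+\|f\|_{\sigma,q}\,n^{-\sigma-1+1/q}(\log 2n)^{d(\sigma+3)}+B_0\rho_n
\end{equation}
for all $0<s\le S$, $\sigma\ge0$, $2\le q<\infty$ and $f\in W^s_2\cap W^\sigma_q$.
\end{theorem}

If $\sigma=s$ and $q>2$, the middle term is $\lesssim\|f\|_{s,q}n^{-s-1/2}$, so the logarithm disappears. We measure cost by function values only, and have not optimised the constants or their dependence on $d$ and $\alpha$. The other two terms in (\ref{oracle}) cannot be improved.

\begin{theorem}\label{lower}
Let $0<\alpha<1/2$, $1<p,q<\infty$, $r,s\ge0$ and $B,B_0>0$. Every $n$-point interval that is honest for $\Sigma(r,p,B_0)$ satisfies \newline
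A) $E_f|C_n|\gtrsim B_0\rho_n$ at $f=0$, and \newline
B) $\sup_f E_f|C_n|\gtrsim\min(Bn^{-s},B_0n^{-r})\,n^{-1/2}$, where $f$ ranges over $\Sigma(s,q,B)\cap\Sigma(r,p,B_0)$.
\end{theorem}

\subsection{The Range of Adaptation}

Let $\lambda_n$ be the infimum, over $n$-point intervals honest for $\Sigma(r,p,B_0)$, of the maximal expected length on $\Sigma(s,q,B)\cap\Sigma(r,p,B_0)$.

\begin{corollary}\label{exact}
Fix $0<\alpha<1/2$, $1<p<\infty$, $2\le q<\infty$, $s\ge r\ge0$ with $s>0$, and $B,B_0>0$. Then, with constants independent of $n$,
$$\lambda_n\asymp n^{-s-1/2}+n^{-r-1+1/p},$$
except possibly when $q=2$ and $s=r+1/2-1/p$. In that case the two sides agree up to a factor $(\log2n)^{d(s+3)}$. The interval of Theorem \ref{upper} attains these bounds simultaneously for all $s\le S$, $q$ and $B$.
\end{corollary}

We do not know whether a logarithm is needed in the exceptional case when $p>2$.

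For $p\le2$ the conclusion is negative. If $r\ge1/p-1/2$, then (\ref{emb}), Proposition \ref{frolov} and Chebyshev's inequality give an honest interval of non-random length $\lesssim B_0\rho_n$. By Theorem \ref{lower}A), no honest interval is of smaller order even for the zero integrand. Thus a bound in a Hilbert--Sobolev norm, the most common assumption in quasi-Monte Carlo theory, permits no adaptation of error bounds at all. What permits adaptation is integrability of the derivatives beyond the second power.

\subsection{Asymptotic Coverage for a Fixed Integrand}

In practice $B_0$ is seldom known, and one settles for coverage as $n\to\infty$ with $f$ fixed. This removes the need to know $B_0$, but leaves the rate $\rho_n$ unchanged.

\begin{theorem}\label{point}
Let $r\ge0$ and $1<p<\infty$. \newline
A) The interval of Theorem \ref{upper}, constructed with $B_0=1$, satisfies $\Pr_f\{I(f)\in C_n\}\ge1-\alpha$ for every $f\in W^r_p$ and all $n\ge n_0(f)$. \newline
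B) Let $(C_n)$ be any $n$-point intervals such that $|C_n|/\rho_n\to0$ in probability for every $f\in C^\infty(\T^d)$. Then some $f\in W^r_p$ satisfies
\begin{equation}\label{fail}
\liminf_n\Pr_f\{I(f)\in C_n\}\le1/2 .
\end{equation}
C) If $n^a|C_n|\to0$ in probability for every $a>0$ and $f\in C^\infty(\T^d)$, then (\ref{fail}) holds for some $f\in C^\infty(\T^d)$.
\end{theorem}

Part C) applies to the usual Student or quantile intervals formed from a fixed number of replicates of any rule that, like $Q_N$, converges faster than every power on smooth functions. All such intervals fail for some infinitely differentiable integrand. Validity results for them must therefore be confined to a proper subclass of $C^\infty$, as is done in \cite{P25} for randomised nets.

\subsubsection{Non-Periodic Integrands}\label{cube}

All of the above holds on $[0,1]^d$, with $W^s_p$ defined by restriction from functions of period $2$. The lower bounds transfer at once, since they use periodic functions. For the upper bounds we use a standard change of variables, cf.~\cite{NUU17}. Let $\chi:[0,1]\to[0,1]$ be the increasing bijection with $\chi'(v)$ proportional to $\exp(-1/(v(1-v)))$, and put
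$$\Phi f(x)=f(\chi(x_1),\dots,\chi(x_d))\prod_i\chi'(x_i).$$
Then $I(\Phi f)=I(f)$, and one value of $\Phi f$ costs one value of $f$. Since $|\chi^{(a)}|^p\lesssim\chi'$ for all $a\ge1$ and $p>1$, the chain rule shows that $\Phi$ maps boundedly into $W^s_p(\T^d)$ for integer $s$. Interpolation extends this to all $s\ge0$. It remains to apply Theorem \ref{upper} to $\Phi f$, with $B_0$ enlarged by a constant factor.

\section{Proofs}\label{proofs}

\subsection{An Uncertainty Principle for Hyperbolic Crosses}

We first record three estimates:
\begin{align}
\|f-P_Mf\|_p&\lesssim2^{-rM}\|f-P_Mf\|_{r,p}\lesssim2^{-rM}\|f\|_{r,p},\label{jackson}\\
\|P_Mh\|_{2p}&\lesssim\|P_Mh\|_{1/(2p),p}\lesssim2^{M/(2p)}\|h\|_p,\label{nik}\\
\|P_Mh\|_\infty&\lesssim(M+1)^{2d}\|h\|_\infty.\label{leb}
\end{align}
The first two follow from (\ref{lp}) and (\ref{emb}). For the third, $P_M$ is a sum of at most $(M+1)^d$ operators $\delta_j$. Each is a tensor product of differences of Fourier partial sums, and so has $L^\infty$-operator norm $\lesssim\prod_i(j_i+1)\le(M+1)^d$.

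The next lemma says that a function cannot depart far from a hyperbolic cross polynomial on a small set without having high frequencies. The absorption argument is of the kind used by Donoho and Stark \cite{DS89}; related Remez inequalities are in \cite{TT17}.

\begin{lemma}\label{unc}
For $1<p<\infty$ there is $c_0=c_0(d,p)>0$ with the following property. Let $f\in L^p$, let $g=P_Mg$, and suppose that $|f-g|\le t$ outside a set $A$ with $|A|\le c_02^{-M}$. Then
$$\int_A|f-g|\lesssim|A|^{1-1/p}\|f-P_Mf\|_p+|A|(M+1)^{2d}\,t .$$
\end{lemma}

\begin{proof}
Put $e=f-g$. Since $P_Mg=g$,
$$e=(f-P_Mf)+P_M(e1_A)+P_M(e1_{A^c}).$$
By H\"older's inequality and (\ref{nik}),
$$\|1_AP_M(e1_A)\|_p\le|A|^{1/(2p)}\|P_M(e1_A)\|_{2p}\lesssim(|A|2^M)^{1/(2p)}\|e1_A\|_p ,$$
so the left side is at most $\frac12\|e1_A\|_p$ if $c_0$ is small. By (\ref{leb}), $\|1_AP_M(e1_{A^c})\|_p\lesssim|A|^{1/p}(M+1)^{2d}t$. Hence
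$$\|e1_A\|_p\lesssim\|f-P_Mf\|_p+|A|^{1/p}(M+1)^{2d}t,$$
and we conclude using $\int_A|e|\le|A|^{1-1/p}\|e1_A\|_p$.
\end{proof}

\subsection{A Variance Bound That Can Be Sampled}

The sum in (\ref{var}) involves all Fourier coefficients of $h$. We replace it by the mean of a non-negative quantity that costs $O(1)$ function values. Fix $\ell,m\in\N$, and let $N=2^m$ and $J=\{j\in\N_0^d:|j|=m\}$, so that $\#J\le(m+1)^{d-1}$. For $j\in J$ and $y\in[0,1]^d$, let $\Delta_{j,y}$ be the product, over those $i$ with $j_i>0$, of the $\ell$-th order differences in the $i$-th coordinate with step $y_i2^{-j_i}$. One value of $\Delta_{j,y}h$ requires at most $(\ell+1)^d$ values of $h$, and is bounded by $2^{\ell d}\sup|h|$. Define a seminorm $\Omega$ by
$$\Omega(h)^2=\sum_{j\in J}\int_{[0,1]^d}\|\Delta_{j,y}h\|_2^2\,dy .$$
Clearly
\begin{equation}\label{crude}
\Omega(h)\lesssim m^{d/2}\|h\|_2 .
\end{equation}

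\begin{lemma}\label{diff}
We have $\Omega(h)^2=\sum_k\omega(k)|\hat h(k)|^2$, where \newline
i) $\omega(k)\gtrsim\min(1,\langle k\rangle/N)^{2\ell}$ for $k\ne0$, and \newline
ii) $\omega(k)\lesssim(\langle k\rangle/N)^{2s}$ for all $k$ and each $0<s<\ell$.
\end{lemma}

\begin{proof}
Parseval's identity gives the formula with
$$\omega(k)=\sum_{j\in J}\prod_{i:j_i>0}w(|k_i|2^{-j_i}),\qquad w(v)=\int_0^1|2\sin(\pi vy)|^{2\ell}dy\asymp\min(1,v)^{2\ell}.$$
Write $\kappa=\kappa(k)$.

i) If $|\kappa|\ge m$, choose $j\in J$ with $j\le\kappa$ coordinatewise. Every factor in the corresponding product is $\gtrsim1$. If $|\kappa|<m$, pick $i$ with $k_i\neq0$, and obtain $j\in J$ by adding $m-|\kappa|$ to the $i$-th coordinate of $\kappa$. Then $|k_i|2^{-j_i}\ge2^{|\kappa|-m}\ge2^{-d}\langle k\rangle/N$, and the other factors are $\gtrsim1$.

ii) Put $a=j-\kappa$, so that $\sum_ia_i=m-|\kappa|$. With $a_i^\pm$ the positive and negative parts, the product indexed by $j$ is at most a constant times
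$$\prod_{i=1}^d2^{-2\ell a_i^+}=2^{-2s(m-|\kappa|)}\prod_{i=1}^d2^{-2(\ell-s)a_i^+-2sa_i^-}.$$
The last product is summable over all $a\in\Z^d$, and $2^{|\kappa|}\le\langle k\rangle$.
\end{proof}

It is important that the number of terms in $J$ does not appear in ii).

\subsection{A Pilot Approximation}

We use Smolyak's algorithm with de la Vall\'ee Poussin kernels, as in \cite{DTU18}. A random shift of the grid makes it work for all $s\ge0$.

\begin{lemma}\label{pilot}
For each $m'\in\N_0$ there is a random polynomial $g=P_{m'}g$, computed from $\lesssim(m'+1)^{d-1}2^{m'}$ values of $f$, such that for all $s\ge0$, $1<q<\infty$ and $f\in W^s_q$,
$$\big(E\|f-g\|_q^q\big)^{1/q}\lesssim(m'+1)^d\,2^{-sm'}\|f\|_{s,q}.$$
\end{lemma}

\begin{proof}
Let $V_j$ be the univariate de la Vall\'ee Poussin kernel whose Fourier coefficients equal $1$ for $|k|\le2^j$ and vanish for $|k|\ge2^{j+1}$. It satisfies $|V_j(x)|\lesssim2^j(1+2^j|x|)^{-2}$ for $|x|\le1/2$. For $d=1$ and $u\in\T$ put
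$$R_jf(x)=2^{-j-2}\sum_{\nu=0}^{2^{j+2}-1}f(u+\nu2^{-j-2})\,V_j(x-u-\nu2^{-j-2}).$$
This operator reproduces polynomials of degree at most $2^j$. Let $D_0=R_0$ and $D_j=R_j-R_{j-1}$. For general $d$, take $u$ uniform on $\T^d$, let $R_j$ and $D_j$, $j\in\N_0^d$, be the tensor products, and set $g=\sum_{|j|\le m'}D_jf$. The grids are nested, so $D_jf$ uses $4^d2^{|j|}$ nodes, and its frequencies satisfy $\kappa(k)\le j$. This gives the node count and $P_{m'}g=g$.

Write $R_jf(x)=\sum_\nu f(x_\nu)W_\nu(x)$. Each node $x_\nu$ is uniformly distributed, $\sup_x\sum_\nu|W_\nu(x)|\lesssim1$, and $\|W_\nu\|_1\lesssim2^{-|j|}$. H\"older's inequality therefore gives $E\|R_jf\|_q^q\lesssim\|f\|_q^q$. So the $R_j$ and $D_j$ are uniformly bounded from $L^q(dx)$ to $L^q(du\,dx)$. The operator $D_j$ annihilates every frequency $k$ with $\kappa_i(k)\le j_i-2$ for some $i$. Removing these frequencies from $f$ and using (\ref{lp}), we obtain
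$$\|D_jf\|_{L^q(du\,dx)}\lesssim2^{-s|j|}\|f\|_{s,q}.$$
For $s=0$, sum this over $|j|\le m'$. For $s>0$ the series $\sum_jD_jf$ converges absolutely. Its partial sums over cubes are $R_{(\nu,\dots,\nu)}f$, which tend to $f$ by uniform boundedness and density of polynomials. Summing over $|j|>m'$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{frolov}}

\begin{proof}
The lattice $\Gamma^*$ has a fundamental cell of volume $\asymp1/N$ and diameter $\lesssim N^{-1/d}$, so $\lesssim N$ nodes lie in the support of $\psi$. Let $F=\psi h\in L^2(\R^d)$. Given $U$, the sum (\ref{rule}) is a $\Gamma^*$-periodic function of $Z$ with Fourier coefficients $\hat F(\gamma)$, $\gamma\in\Gamma$. Its mean is thus $\hat F(0)=I(h)$, and its variance is $\sum_{\gamma\in\Gamma\setminus\{0\}}|\hat F(\gamma)|^2$.

Write $\Pi(\xi)=\prod_i|\xi_i|$. For $z\in\Lambda\setminus\{0\}$ the point $N^{1/d}Uz$ is uniform on a box $H_z$ of volume $N\Pi(z)$. If $\xi\in H_z$, then $\Pi(\xi)\ge N$ and $|H_z|\ge2^{-d}\Pi(\xi)$. For fixed $\xi$, the points $z$ with $\xi\in H_z$ lie in an axis-parallel box of volume $2^{-d}\Pi(\xi)/N$. An axis-parallel box of volume less than one contains at most one point of $\Lambda$, so there are at most $2\Pi(\xi)/N$ such points. Averaging over $U$ yields
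$$\Var Q_N(h)\le\frac{2^{d+1}}N\int_{\Pi(\xi)\ge N}|\hat F(\xi)|^2d\xi .$$
Now $\hat F(\xi)=\sum_k\hat h(k)\hat\psi(\xi-k)$ with $\hat\psi$ a Schwartz function, so the Cauchy--Schwarz inequality gives $|\hat F(\xi)|^2\lesssim\sum_k|\hat h(k)|^2|\hat\psi(\xi-k)|$. Since $\Pi(\xi)\le2^d\langle k\rangle\langle\xi-k\rangle$,
$$\int_{\Pi(\xi)\ge N}|\hat\psi(\xi-k)|\,d\xi\le\int_{\langle\eta\rangle\ge2^{-d}N/\langle k\rangle}|\hat\psi(\eta)|\,d\eta\lesssim\min(1,\langle k\rangle/N)^{2\ell},$$
which proves (\ref{var}).
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

\begin{proof}
1) \emph{Construction.} Let $\ell=\lceil S\rceil+2$. For an integer $m$ to be chosen, put
$$N=2^m,\qquad m'=m-\lceil d\log_2m\rceil,\qquad M=m-m_0,$$
where $m_0\in\N$ is a constant such that $2^{-m_0}\log(3/\alpha)\le c_0$, with $c_0$ from Lemma \ref{unc}. The following four steps use independent randomness.
\begin{enumerate}
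\item[(a)] Compute $g$ from Lemma \ref{pilot}, and write $e=f-g$.
\item[(b)] Draw $X_1,\dots,X_N$ independently and uniformly on $\T^d$. Set
$$t=\max_{i\le N}|e(X_i)|,\qquad h=\max(-t,\min(e,t)).$$
One value of $h$ costs one value of $f$.
\item[(c)] Compute $\hat I=I(g)+Q_N(h)$.
\item[(d)] Draw $N$ independent triples $(j^{(i)},Y_i,X_i')$ uniformly from $J\times[0,1]^d\times\T^d$, and set
$$\hat\Omega^2=\frac{\#J}N\sum_{i=1}^N|\Delta_{j^{(i)},Y_i}h(X_i')|^2 .$$
\end{enumerate}
For a constant $K=K(d,\alpha,p,r,S)$ to be fixed below, let
\begin{equation}\label{ci}
C_n=\Big\{x:|x-\hat I|\le K\Big(\frac{\hat\Omega}{\sqrt N}+\frac{m^{2d}t}N+B_0N^{-r-1+1/p}\Big)\Big\}.
\end{equation}
The total number of nodes is at most $c_*N$ for a constant $c_*$. Take $m$ maximal with $c_*2^m\le n$, so that $N\asymp n$. Once $n$ exceeds a constant, $m$ is well defined, $0\le m'\le M$ and $\log(3/\alpha)<N$. For smaller $n$ we return $[-B_0,B_0]$, which satisfies the theorem trivially.

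2) \emph{The clipped set.} Let $A=\{x:|e(x)|>t\}$, so that $|e-h|\le|e|1_A$. For $0<a<1$ let $t_a=\inf\{v\ge0:|\{|e|>v\}|\le a\}$. The set $\{|e|\ge t_a\}$ has measure at least $a$, and if it contains some $X_i$ then $|A|\le a$. Consequently
\begin{equation}\label{small}
\Pr\{|A|>a\mid g\}\le(1-a)^N,\qquad E(|A|\mid g)\le1/N .
\end{equation}

3) \emph{Coverage.} We have
$$\hat I-I(f)=\big(Q_N(h)-I(h)\big)-I(e-h).$$
Each of the following three estimates fails with probability at most $\alpha/3$.

First, (\ref{small}) gives $|A|\le\log(3/\alpha)/N\le c_02^{-M}$. As $P_Mg=g$, Lemma \ref{unc} then implies
\begin{equation}\label{e1}
|I(e-h)|\lesssim N^{-1+1/p}\|f-P_Mf\|_p+m^{2d}t/N .
\end{equation}

Next, condition on $g$ and $t$. Proposition \ref{frolov}, Lemma \ref{diff}i) and $|\hat h(0)|\le t$ give $\Var Q_N(h)\lesssim N^{-1}(\Omega(h)^2+N^{-2\ell}t^2)$. By Chebyshev's inequality,
\begin{equation}\label{e2}
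|Q_N(h)-I(h)|\lesssim\Omega(h)/\sqrt N+t/N .
\end{equation}

Finally, still conditionally, $\hat\Omega^2$ is an average of $N$ independent variables with mean $\Omega(h)^2$ and values in $[0,b]$, where $b=4^{\ell d}t^2\,\#J$. Its variance is at most $b\,\Omega(h)^2/N$. If $\Omega(h)^2>12b/(\alpha N)$, Chebyshev's inequality shows that $\hat\Omega^2<\Omega(h)^2/2$ has probability at most $\alpha/3$. So in either case
\begin{equation}\label{e3}
\Omega(h)^2\le2\hat\Omega^2+12b/(\alpha N).
\end{equation}

Combining (\ref{e1})--(\ref{e3}), we find that for every $f\in L^p$, with probability at least $1-\alpha$,
\begin{equation}\label{cover}
|\hat I-I(f)|\lesssim\frac{\hat\Omega}{\sqrt N}+\frac{m^{2d}t}N+N^{-1+1/p}\|f-P_Mf\|_p .
\end{equation}
For $f\in\Sigma(r,p,B_0)$ we have $\|f-P_Mf\|_p\lesssim B_0N^{-r}$ by (\ref{jackson}). Thus (\ref{ci}) is honest if $K$ is large enough.

4) \emph{Length.} By Jensen's inequality, $E\hat\Omega\le E\,\Omega(h)$. Since $P_{m'}g=g$,
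$$\Omega(h)\le\Omega(f-P_{m'}f)+\Omega(P_{m'}e)+\Omega(e-h).$$
By Lemma \ref{diff}ii), the first term is $\lesssim N^{-s}\|f\|_{s,2}$. For the second we use the same lemma with exponent $S+1<\ell$, together with Lemma \ref{pilot} and $2^{m-m'}\ge m^d$:
\begin{align*}
E\,\Omega(P_{m'}e)&\lesssim2^{-(S+1)(m-m')}E\|e\|_2\\
&\lesssim2^{-(S+1-s)(m-m')}m^dN^{-s}\|f\|_{s,2}\le N^{-s}\|f\|_{s,2}.
\end{align*}
For the third, (\ref{crude}) and H\"older's inequality give $\Omega(e-h)\lesssim m^{d/2}|A|^{1/2-1/q}\|e\|_q$. Hence, by (\ref{small}) and Jensen's inequality,
$$E\,\Omega(e-h)\lesssim m^{d/2}N^{1/q-1/2}E\|e\|_q .$$
Moreover $t^q\le\sum_i|e(X_i)|^q$, so $Et\le N^{1/q}E\|e\|_q$. Inserting these bounds in (\ref{ci}) yields
$$E_f|C_n|\lesssim N^{-s-1/2}\|f\|_{s,2}+m^{2d}N^{-1+1/q}E\|e\|_q+B_0N^{-r-1+1/p}.$$
Lemma \ref{pilot} and $2^{m'}\ge Nm^{-d}/2$ give $E\|e\|_q\lesssim m^{d(\sigma+1)}N^{-\sigma}\|f\|_{\sigma,q}$, and (\ref{oracle}) follows.
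\end{proof}

\subsection{Proof of Theorem \ref{lower}}

\begin{proof}
Fix a smooth $\varphi\ge0$, compactly supported in $(0,1)$, with $\int\varphi=1$. For integers $0\le i<L$ define the strips and bumps
$$T_{L,i}=\{x\in\T^d:i\le Lx_1<i+1\},\qquad b_{L,i}(x)=\varphi(Lx_1-i).$$
Then $b_{L,i}$ is supported in $T_{L,i}$, $I(b_{L,i})=1/L$, and for all $s\ge0$ and $1<p<\infty$,
\begin{equation}\label{bump}
\Big\|\sum_ia_ib_{L,i}\Big\|_{s,p}\lesssim L^{s-1/p}\Big(\sum_i|a_i|^p\Big)^{1/p}.
\end{equation}
For integer $s$ this follows by differentiation. For general $s$ use $\|f\|_{s,p}\lesssim\|f\|_p^{1-s/\nu}\|f\|_{\nu,p}^{s/\nu}$ with an integer $\nu>s$, a consequence of (\ref{lp}) and H\"older's inequality.

A) Let $L=\lceil2n/(1-2\alpha)\rceil$. When the algorithm is run on the zero function, some strip $T_{L,i}$ contains a node with probability at most $n/L$. By (\ref{bump}), $f_1=cB_0L^{-r+1/p}b_{L,i}$ lies in $\Sigma(r,p,B_0)$ for a small constant $c>0$. Run the algorithm on $0$ and on $f_1$ with the same auxiliary variable. The outputs agree unless the first run places a node in $T_{L,i}$. By honesty at both functions,
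$$\Pr_0\{0\in C_n,\ I(f_1)\in C_n\}\ge1-2\alpha-n/L\ge(1-2\alpha)/2 .$$
Since $I(f_1)=cB_0L^{-r-1+1/p}\gtrsim B_0\rho_n$, the claim follows.

B) For $n<16$ this is implied by A), so let $n\ge16$. We use Bakhvalov's random signs \cite{B59}. Put $L=2n$, $a=c\min(Bn^{-s},B_0n^{-r})$ and $f_\varepsilon=a\sum_i\varepsilon_ib_{L,i}$, with independent uniform signs $\varepsilon_i$. For small $c$, (\ref{bump}) places every $f_\varepsilon$ in both balls.

Condition on the auxiliary variable and on the signs of the strips that the algorithm visits. This determines $C_n$ and leaves at least $n$ signs independent and uniform. The conditional law of $I(f_\varepsilon)=(a/L)\sum_i\varepsilon_i$ is therefore supported on a progression of step $a/n$, and each of its atoms has mass at most $n^{-1/2}$. Averaging over the signs and the auxiliary variable,
$$1-\alpha\le n^{-1/2}\big(1+(n/a)E|C_n|\big),$$
so that $E|C_n|\ge an^{-1/2}/4$.
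\end{proof}

\subsection{Proof of Theorem \ref{two} and Corollary \ref{exact}}

\begin{proof}
The lower bounds are given by Theorem \ref{lower}. For the upper bounds we apply (\ref{oracle}) with $S\ge s$, using $\|f\|_{s,2}\le\|f\|_{s,q}$, and choose the parameters of the middle term as follows.

If $q>2$, use the pair $(s,q)$. The middle term is then $o(n^{-s-1/2})$. This includes Theorem \ref{two}, where $q=p$.

If $q=2$ and $s>r+1/2-1/p$, use the pair $(s,2)$. The middle term is $o(\rho_n)$. In the case of equality, the same choice gives the stated logarithmic factor.

If $q=2$ and $s<r+1/2-1/p$, then $p>2$ because $s\ge r$, and we may use the pair $(r,p)$. On $\Sigma(r,p,B_0)$ the middle term is at most $B_0\rho_n(\log2n)^{d(r+3)}=o(n^{-s-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{point}}

\begin{proof}
A) For fixed $f\in W^r_p$, (\ref{lp}) and dominated convergence give $\|f-P_Mf\|_{r,p}\to0$ as $M\to\infty$. By (\ref{jackson}), the last term of (\ref{cover}) is then $o(N^{-r-1+1/p})$. So for large $n$ the interval (\ref{ci}) with $B_0=1$ covers $I(f)$ with probability at least $1-\alpha$.

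B) and C) We add bumps at ever finer scales, as in the proof of \cite[Theorem 4]{BN13}. We may assume that (\ref{fail}) is false for every smooth $f$, since otherwise there is nothing to prove. Starting from $f_0=0$ and $n_0=1$, we choose integers $n_k\ge4n_{k-1}$ and smooth functions
$$f_k=f_{k-1}+\theta_kb_{L_k,i_k},\qquad L_k=kn_k ,$$
where
$$\theta_k=2^{-k}L_k^{-r+1/p}\ \text{ for B)},\qquad\theta_k=2^{-k}L_k^{-k}/\|\varphi\|_{C^k}\ \text{ for C)}.$$
For fixed $k$, the integral $\theta_k/L_k$ of the new bump is a constant multiple of $\rho_{n_k}$ in case B), and of $n_k^{-k-1}$ in case C). As $f_{k-1}$ is smooth, the hypotheses allow us to take $n_k$ so large that
\begin{equation}\label{short}
\Pr_{f_{k-1}}\big\{I(f_{k-1})\in C_{n_k},\ |C_{n_k}|<\theta_k/L_k\big\}\ge\frac12-\frac1k .
\end{equation}

It remains to choose $i_k$. For $l\le k$ let $\pi_l(T)$ be the probability that the algorithm for $C_{n_l}$, run on $f_{l-1}$, places a node in $T$. Then $\sum_i\pi_l(T_{L_k,i})\le n_l$. By averaging over $i$, we can choose $i_k$ so that the strip $T_k=T_{L_k,i_k}$ satisfies
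$$\sum_{l=1}^k2^{l-k}\,\frac{\pi_l(T_k)}{n_l}\le\frac2{L_k}.$$
Since $n_k\ge4^{k-l}n_l$, this gives $\pi_l(T_k)\le2^{l-k+1}/l$ for all $k\ge l$, and hence
\begin{equation}\label{miss}
\sum_{k\ge l}\pi_l(T_k)\le4/l .
\end{equation}

Let $f=\sum_k\theta_kb_{L_k,i_k}$, defined to be zero on the null set where the series diverges. In case B), (\ref{bump}) shows that the $k$-th term has $W^r_p$-norm $\lesssim2^{-k}$, so $f\in W^r_p$. In case C) it has $C^k$-norm at most $2^{-k}$, so $f\in C^\infty$.

Now $f=f_{l-1}$ outside $\bigcup_{k\ge l}T_k$. By (\ref{miss}), the runs of the algorithm for $C_{n_l}$ on $f$ and on $f_{l-1}$ agree with probability at least $1-4/l$. All bumps are non-negative, so $I(f)-I(f_{l-1})\ge\theta_l/L_l$, and the interval excludes $I(f)$ on the event in (\ref{short}). We conclude that
$$\Pr_f\{I(f)\in C_{n_l}\}\le\frac12+\frac5l$$
for every $l$, which proves (\ref{fail}).
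\end{proof}

\end{document}
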